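\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ed}{\mathbb{E}_\delta}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ev}{\mathcal{E}_\delta}
\newcommand{\hP}{\hat{\Pi}}
\newcommand{\eps}{\boldsymbol{\epsilon}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Risk bounds with nuisance components]{A short proof of Wahl's risk bounds
for regression with complex nuisance components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the random design model $Y=f_1(X_1)+f_2(X_2)+\epsilon$, Wahl obtained four
nonasymptotic risk bounds for a two-step least squares estimator of $f_1$, in terms of
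a minimal angle and a Hilbert-Schmidt norm. We give a short, self-contained proof of all
four, under the same assumptions and with smaller constants. The noise part of the
estimator is split into the noise part of the oracle estimator and an uncorrelated
correction. The correction factors through the nuisance space, so that its variance is
controlled by the same elementary estimate as the bias. Alternating projections,
empirical angles and series expansions are not needed.
\end{abstract}
\maketitle

\section{Introduction}
This note is about estimating the component $f_1$ in the regression model
\begin{equation}\label{eq:model}
Y=f_1(X_1)+f_2(X_2)+\epsilon
\end{equation}
with random design, when the nuisance function $f_2$ may be much harder to estimate than
$f_1$. The benchmark is the oracle estimator, which has access to $f_2$.

For additive models with a fixed number of components, Stone \cite{S} proved that the
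one-dimensional rate is attainable, and Horowitz, Klemel\"a, and Mammen \cite{HKM} proved
the same for the sharp asymptotic constant. Wahl \cite{W} developed a nonasymptotic
theory for \eqref{eq:model}. His estimator fits a large space $V_1+V_2$ by least squares
and projects the first component of the fit onto a smaller space $W_1\subseteq V_1$. His
central result \cite[Theorem 2]{W} bounds the risk by the oracle's squared bias and
variance, plus remainder terms that carry all the dependence between $X_1$ and $X_2$.
Three companion theorems treat the case $W_1=V_1$ and regular design densities.

The core of the proof in \cite{W} is the analysis of the variance. The angle condition is
first transferred to the empirical inner product. The estimator is then expanded by von
Neumann's theorem on alternating projections, and the traces in the expansion are bounded
one at a time. A double Neumann series finally converts the resulting empirical trace
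into a population quantity. We know of no other earlier proof of these bounds. In related
work, Gendre \cite{G} uses oblique projections for a fixed design, and expresses the
variance as a trace that depends on the design. Gregory, Mammen, and Wahl \cite{GMW}
compare a debiased estimator with its oracle version through the Frisch-Waugh-Lovell
formula. They work with Gaussian errors and an empirical angle condition, and their bounds
hold in the supremum norm with high probability.

Our proof starts from the identity
\begin{equation}\label{eq:idea}
\hat f_1=\hP_{W_1}\mathbf Y-\hP_{W_1}\hat f_2 .
\end{equation}
Here $\hP_{W_1}$ is the least squares fit in $W_1$, and $\hat f_2\in V_2$ is the nuisance
component of the first fit. The noise part of the first term is that of the oracle. Given
the design, the two terms are uncorrelated, because $\hat f_2$ does not change when an
element of $W_1$ is added to the responses. The variance of the second term is governed by
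the size of $\hP_{W_1}v$ for \emph{deterministic} functions $v\in V_2$, and this is the
kind of estimate that the bias requires anyway. Thus one elementary lemma handles both
bias and variance, and the angle condition is used only in $L^2(\PP^X)$, where it is
assumed.

The ingredients are classical; our contribution is to combine them so that they replace
the machinery above. Regression on partial residuals, as in \eqref{eq:idea}, underlies
backfitting \cite{BHT} and two-step estimators such as that of Horowitz and Mammen
\cite{HM}. The absence of correlation is an instance of the Gauss-Markov principle that
an efficient estimator is uncorrelated with unbiased estimators of zero (compare Hausman
\cite{H}). Lemma \ref{lem:ls} is a variant of a computation by Cohen, Davenport, and
Leviatan \cite{CDL}. The truncation argument is due to Baraud \cite{B}, and the two
computations with the design density in Section \ref{sec:proof34} follow \cite{W}. All
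these steps are proved below. Beyond textbook linear algebra and probability, we quote
only the Golden-Thompson inequality, to derive a standard tail bound for the Gram matrix.
In \cite{W}, such a tail bound is taken from the literature.

Section \ref{sec:frame} fixes the setting, and Section \ref{sec:main} states the four
bounds, numbered as in \cite{W}. Sections \ref{sec:proof12} and \ref{sec:proof34} contain
their proofs, and the Appendix contains the proof of the tail bound.

\section{The framework}\label{sec:frame}
The assumptions and the estimator are those of \cite{W}.

\subsection{The model}
The data are $n$ independent copies $(Y^i,X^i)$ of a pair $(Y,X)$ obeying
\eqref{eq:model}. The covariate $X=(X_1,X_2)$ lives in a product of two measurable spaces,
$\E[\epsilon|X]=0$, and $\E[\epsilon^2|X]=\sigma^2$. Put $f=f_1+f_2$, and write
$\mathbf Y,\eps\in\R^n$ for the vectors of responses and errors. Given the design
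$X^1,\dots,X^n$, the vector $\eps$ has mean zero and covariance $\sigma^2I$.

The inner product and norm of $L^2(\PP^X)$ are $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|$, and $\Pi_U$ is the orthogonal projection onto a closed subspace $U$.
Orthonormality of functions always refers to this inner product. For a linear map $L$ on
a space with orthonormal basis $(u_j)$, we write $\|L\|_{HS}^2=\sum_j\|Lu_j\|^2$.

\begin{assumption}\label{a:spaces}
For $j=1,2$, the function $f_j$ lies in a closed subspace $H_j$ of $L^2(\PP^{X_j})$. The
elements of $H_1$ have mean zero.
\end{assumption}

\subsection{The main assumption}
Let $\rho_0$ be the cosine of the minimal angle between $H_1$ and $H_2$, that is, the
least nonnegative number with $|\langle g_1,g_2\rangle|\le\rho_0\|g_1\|\|g_2\|$ for all
$g_j\in H_j$.

\begin{assumption}\label{a:angle}
The number $s=1-\rho_0^2$ is positive.
\end{assumption}

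Expanding the square gives $\|g_1+g_2\|^2\ge s\|g_1\|^2+(\rho_0\|g_1\|-\|g_2\|)^2$. By
symmetry,
\begin{equation}\label{eq:angle}
s\max\big(\|g_1\|^2,\|g_2\|^2\big)\le\|g_1+g_2\|^2\qquad(g_j\in H_j).
\end{equation}

\subsection{The estimation procedure}
Fix subspaces $V_j\subseteq H_j$ of finite dimension $d_j$, and a subspace
$W_1\subseteq V_1$ of dimension $m$. By \eqref{eq:angle}, the sum $V=V_1+V_2$ is direct,
of dimension $d=d_1+d_2$, and the maps $T_j:V\to V_j$, $g_1+g_2\mapsto g_j$, satisfy
\begin{equation}\label{eq:T}
T_1+T_2=I,\qquad \|T_j\|_{\mathrm{op}}^2\le 1/s .
\end{equation}

\begin{assumption}\label{a:sup}
For some $\varphi\ge1$, every $g\in V$ satisfies $\|g\|_\infty\le\varphi\sqrt d\,\|g\|$.
\end{assumption}

Let $(u_j)$ be an orthonormal system in $V$. Apply the assumption to $\sum_jc_ju_j$, and
take the supremum over a countable dense set of unit vectors $c$. As in
\cite[Lemma 1]{BM}, this gives
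\begin{equation}\label{eq:sup}
\sum\nolimits_j u_j^2\le\varphi^2d\qquad\PP^X\text{-almost surely}.
\end{equation}

For $y,z\in\R^n$, let $\langle y,z\rangle_n=n^{-1}\sum_iy_iz_i$, with norm $\|\cdot\|_n$.
Wherever a vector is expected, a function $g$ stands for $(g(X^i))_{i\le n}$. For a
subspace $U\subseteq V$, let $\hP_Uy\in U$ be a (measurably chosen) minimizer of
$\|y-u\|_n$ over $u\in U$. For a threshold $k_n>0$, the estimator $\hat f_1^*$ is
defined by
\[
A=\hP_{W_1}T_1\hP_V,\qquad \hat f_1=A\mathbf Y,\qquad
\hat f_1^*=\hat f_1\,1\{\|\hat f_1\|_\infty\le k_n\}.
\]

Fix $0<\delta<1$, and abbreviate
\[
a=1-\delta,\qquad b=1+\delta,\qquad \eta=\varphi^2d/n .
\]
Let $\Ev$ be the event that $a\|g\|^2\le\|g\|_n^2\le b\|g\|^2$ for all $g\in V$, and
write $\Ed Z=\E[1_{\Ev}Z]$. This event depends only on the design. On $\Ev$, the
minimizers above are unique, and each $\hP_U$ is a linear map that fixes the elements of
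$U$. We show in the Appendix that
\begin{equation}\label{eq:tail}
\PP(\Ev^c)\le 2d\exp\Big(-\frac{\delta^2n}{3\varphi^2d}\Big).
\end{equation}

\section{Main results}\label{sec:main}
All four bounds contain the remainder
\[
R_n=\frac{b\,\varphi^2d\,\|f_1\|^2(\|f-\Pi_{V_2}f\|^2+\sigma^2)}{a^2s\,k_n^2}
+(\|f_1\|+k_n)^2\,\PP(\Ev^c).
\]
In the remainder of \cite{W}, the first term is doubled, and $\PP(\Ev^c)$ is replaced by
an upper bound $2d\exp(-\kappa\delta^2/\eta)$ with a universal constant $\kappa$. Hence
$R_n$ is at most that remainder, and \eqref{eq:tail} shows that one may take
$\kappa=1/3$. The other terms of the original bounds are recalled below in our notation.
Since $a,s\le1\le b$, each of our bounds implies the original one term by term. We refer
to \cite[Section 4]{W} for applications to additive models.

\subsection{A first risk bound}
\begin{thm}\label{thm1}
Under Assumptions \ref{a:spaces}--\ref{a:sup}, and with $W_1=V_1$,
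\[
\E\|f_1-\hat f_1^*\|^2\le\frac1s\Big(\Big(1+\frac{\eta}{a^2}\Big)\|f-\Pi_Vf\|^2
+\frac{\sigma^2d_1}{an}\Big)+R_n .
\]
\end{thm}
Apart from the remainder, the bound in \cite[Theorem 1]{W} is
\[
\frac{b}{a^3s}\Big((1+\eta)\|f-\Pi_Vf\|^2+\frac{\sigma^2d_1}{n}\Big).
\]

\subsection{A refined risk bound}
The main theorem removes the factor $1/s$ from the leading terms. Put
\[
r_j=f_j-\Pi_{V_j}f_j,\qquad \tau=\big\|\Pi_{V_2}|_{W_1}\big\|_{HS}^2 .
\]
\begin{thm}\label{thm2}
Under Assumptions \ref{a:spaces}--\ref{a:sup},
\begin{multline}\label{eq:main}
\E\|f_1-\hat f_1^*\|^2\le\Big(1+\frac{2\eta}{a^2}\Big)\|f_1-\Pi_{W_1}f_1\|^2\\
+\frac{\sigma^2}{an}\Big(m+\frac{\tau+m\eta}{a^2s}\Big)+B+R_n,
\end{multline}
where
\[
B=\frac{4b}{a^2s}\big(\|r_1\|^2+\|r_2\|^2\big).
\]
\end{thm}
Apart from the remainder, the bound in \cite[Theorem 2]{W} is
\[
\Big(\|f_1-\Pi_{W_1}f_1\|^2+\frac{\sigma^2m}{an}\Big)\Big(1+\frac{2b\eta}{a^3s}\Big)
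+\frac{b\,\sigma^2\tau}{a^4s\,n}+B',
\]
with $B'=3B/2$.

\subsection{Regularity conditions on the design densities}
The influence of $r_2$ is weaker when $V_2$ also approximates the design density.

\begin{assumption}\label{a:dens}
The law of $X$ has a density $(x,z)\mapsto K_x(z)$ with respect to
$\PP^{X_1}\otimes\PP^{X_2}$, and this density belongs to
$L^2(\PP^{X_1}\otimes\PP^{X_2})$.
\end{assumption}

In terms of a joint density $p$ with marginals $p_1$ and $p_2$, we have
$K_x(z)=p(x,z)/(p_1(x)p_2(z))$. Define
\begin{align*}
\Psi^2&=\int\|(I-\Pi_{V_2})K_x\|^2\,d\PP^{X_1}(x),\\
\Psi_\Pi^2&=\int\|(I-\Pi_{V_2})\Pi_{H_2}K_x\|^2\,d\PP^{X_1}(x).
\end{align*}

\begin{thm}\label{thm3}
In addition to Assumptions \ref{a:spaces}--\ref{a:dens}, assume that
$\|g\|_\infty\le\varphi\sqrt{d_1}\|g\|$ on $V_1$. Then \eqref{eq:main} is valid with
\[
B=\frac{4b}{a^3s}\Big(\|r_1\|^2+\frac Ds\Big),\quad
D=\Psi^2\Big(\|r_2\|^2+\frac{\|r_2\|_\infty^2}{n}\Big)+\frac{\varphi^2d_1}{n}\|r_2\|^2 .
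\]
\end{thm}

\begin{thm}\label{thm4}
Under Assumptions \ref{a:spaces}--\ref{a:dens}, \eqref{eq:main} is valid with
\[
B=\frac{4b}{a^3s}\Big(\|r_1\|^2+\Big(\frac{\Psi_\Pi^2}{s}+\eta\Big)\|r_2\|^2\Big).
\]
\end{thm}

In \cite[Theorems 3 and 4]{W}, the term $B'$ becomes, respectively,
\[
\frac{12b^2}{a^4s}\Big(\|r_1\|^2+\frac Ds\Big)\quad\text{and}\quad
\frac{6b}{a^3s}\Big((1+2\eta)\|r_1\|^2+\frac{\Psi_\Pi^2+2\eta}{s}\|r_2\|^2\Big),
\]
with $\|r_2\|$, $\Psi$ and $\Psi_\Pi$ replaced by upper bounds, written there as
$\phi(V_2)$, $\|h_1\|\psi(V_2)$ and $\|h_1\|\psi_\Pi(V_2)$.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec:proof12}
From now on, all pointwise statements about $\hP_U$ and $A$ are made on $\Ev$.

\subsection{Least squares on a single space}
\begin{lemma}\label{lem:ls}
Let $U\subseteq V$ be a subspace with orthonormal basis $(u_j)$.
\begin{enumerate}
\item[(i)] For every deterministic $g\in L^2(\PP^X)$,
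\[
a^2\,\Ed\|\hP_Ug\|^2\le\|\Pi_Ug\|^2+\frac1n\sum_j\|u_jg\|^2
\le\|\Pi_Ug\|^2+\eta\|g\|^2 .
\]
\item[(ii)] For every linear map $L:U\to V$ that depends only on the design,
\[
\Ed\|L\hP_U\eps\|^2\le\frac{\sigma^2}{an}\,\Ed\|L\|_{HS}^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On $\Ev$, the Gram matrix $G=(\langle u_j,u_k\rangle_n)_{j,k}$ satisfies $G\succeq aI$. By
the normal equations, the coefficient vector of $\hP_Uy$ is
$G^{-1}(\langle u_j,y\rangle_n)_j$. Hence
$a^2\|\hP_Ug\|^2\le\sum_j\langle u_j,g\rangle_n^2$. Since $\langle u_j,g\rangle_n$ is an
average of $n$ independent copies of $u_j(X)g(X)$, its second moment is at most
$\langle u_j,g\rangle^2+\|u_jg\|^2/n$. Together with \eqref{eq:sup}, this gives (i). Given
the design, the coefficient vector of $\hP_U\eps$ is centered, with covariance
$\sigma^2G^{-1}/n\preceq\sigma^2I/(an)$. This gives (ii).
\end{proof}

\subsection{Reduction to bias and variance}
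Least squares fits contract $\|\cdot\|_n$, so $a\|\hP_Uy\|^2\le\|y\|_n^2$. In particular,
$\|\hP_{W_1}g\|^2\le(b/a)\|g\|^2$ for $g\in V$. With \eqref{eq:T}, we obtain
\begin{equation}\label{eq:stable}
\|Ay\|^2\le\frac{b}{as}\|\hP_Vy\|^2\le\frac{b}{a^2s}\|y\|_n^2\qquad(y\in\R^n).
\end{equation}
As $A$ vanishes on $V_2$, we have $\hat f_1=A(\mathbf Y-\Pi_{V_2}f)$. Markov's inequality,
Assumption \ref{a:sup} and \eqref{eq:stable} therefore give
\[
\PP\big(\Ev,\ \|\hat f_1\|_\infty>k_n\big)
\le\frac{\varphi^2d}{k_n^2}\,\frac{b}{a^2s}\big(\|f-\Pi_{V_2}f\|^2+\sigma^2\big).
\]
On this event, the loss $\|f_1-\hat f_1^*\|^2$ equals $\|f_1\|^2$. On $\Ev^c$, it is at
most $(\|f_1\|+k_n)^2$. Everywhere else, it equals $\|f_1-Af-A\eps\|^2$. Since $A\eps$ is
centered given the design, it follows that
\begin{equation}\label{eq:split}
\E\|f_1-\hat f_1^*\|^2\le\Ed\|f_1-Af\|^2+\Ed\|A\eps\|^2+R_n .
\end{equation}

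\subsection{Analysis of the variance via partial residuals}
\begin{proposition}\label{prop:var}
Under Assumptions \ref{a:spaces}--\ref{a:sup},
\[
\Ed\|A\eps\|^2\le\frac{\sigma^2}{an}\Big(m+\frac{\tau+m\eta}{a^2s}\Big).
\]
\end{proposition}

\begin{proof}
From $T_1=I-T_2$ and $\hP_{W_1}\hP_V=\hP_{W_1}$, we get
\[
A=\hP_{W_1}-\hP_{W_1}T_2\hP_V .
\]
View $W_1$ as a subspace of $\R^n$. The second map on the right vanishes on this subspace,
and the first vanishes on its Euclidean orthogonal complement. Choose a Euclidean
orthonormal basis $(e_i)$ of $\R^n$ adapted to this splitting. Given the design, the mean
of $\|L\eps\|^2$ is $\sigma^2\sum_i\|Le_i\|^2$ for any linear $L:\R^n\to V$, and each
$e_i$ is annihilated by one of the two maps. Hence, by Lemma \ref{lem:ls}(ii) and
\eqref{eq:T},
\begin{align*}
\Ed\|A\eps\|^2&=\Ed\|\hP_{W_1}\eps\|^2+\Ed\|\hP_{W_1}T_2\hP_V\eps\|^2\\
&\le\frac{\sigma^2}{an}\Big(m+\Ed\|\hP_{W_1}T_2\|_{HS}^2\Big)
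\le\frac{\sigma^2}{an}\Big(m+\frac1s\,\Ed\big\|\hP_{W_1}|_{V_2}\big\|_{HS}^2\Big).
\end{align*}
Let $(w_j)$ and $(v_k)$ be orthonormal bases of $W_1$ and $V_2$. Apply
Lemma~\ref{lem:ls}(i) to each $v_k$, and then \eqref{eq:sup} to $\sum_kv_k^2$:
\[
a^2\sum_k\Ed\|\hP_{W_1}v_k\|^2
\le\sum_{j,k}\Big(\langle w_j,v_k\rangle^2+\frac{\|w_jv_k\|^2}{n}\Big)
\le\tau+m\eta .\qedhere
\]
\end{proof}

\subsection{End of the proof of Theorem \ref{thm1}}
Here $A=T_1\hP_V$. The map $T_1$ has rank $d_1$, so $\|T_1\|_{HS}^2\le d_1/s$, and Lemma
\ref{lem:ls}(ii) gives $\Ed\|A\eps\|^2\le\sigma^2d_1/(asn)$. Let $r=f-\Pi_Vf$. The
function $f_1-Af$ is the $H_1$-component of $f-\hP_Vf=r-\hP_Vr$. Since $r\perp V$,
\eqref{eq:angle} and Lemma \ref{lem:ls}(i) give
\[
s\,\Ed\|f_1-Af\|^2\le\|r\|^2+\Ed\|\hP_Vr\|^2\le(1+\eta/a^2)\|r\|^2 .
\]
Insert both estimates into \eqref{eq:split}.\qed

\subsection{End of the proof of Theorem \ref{thm2}}
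Let $g=\Pi_{V_1}(f_1-\Pi_{W_1}f_1)$. Then $g\perp W_1$,
$\|g\|\le\|f_1-\Pi_{W_1}f_1\|$, and
\[
f=\Pi_{W_1}f_1+g+\Pi_{V_2}f_2+r_1+r_2 .
\]
The map $A$ agrees with $\hP_{W_1}$ on $V_1$ and vanishes on $V_2$. Thus
\[
Af-\Pi_{W_1}f_1=\hP_{W_1}g+Ar_1+Ar_2\in W_1 .
\]
Use Pythagoras' theorem, the inequality $\|x+y+z\|^2\le2\|x\|^2+4\|y\|^2+4\|z\|^2$, and
Lemma \ref{lem:ls}(i) for $\hP_{W_1}g$. This yields
\begin{equation}\label{eq:bias}
\Ed\|f_1-Af\|^2\le\Big(1+\frac{2\eta}{a^2}\Big)\|f_1-\Pi_{W_1}f_1\|^2
+4\sum_{j=1}^2\Ed\|Ar_j\|^2 .
\end{equation}
By \eqref{eq:stable}, $\Ed\|Ar_j\|^2\le b\|r_j\|^2/(a^2s)$. Now \eqref{eq:split},
\eqref{eq:bias} and Proposition~\ref{prop:var} give \eqref{eq:main}.\qed

\section{Proof of Theorems \ref{thm3} and \ref{thm4}}\label{sec:proof34}
\subsection{The nuisance part of the bias}
In the last step above, apply only the first inequality of \eqref{eq:stable} to $r_2$.
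Since $Ar_2=A(r_2-v)$ for $v\in V_2$, we find that \eqref{eq:main} holds with
\begin{equation}\label{eq:B}
B=\frac{4b}{a^3s}\Big(\|r_1\|^2+a^2\,\Ed\|\hP_V(r_2-v)\|^2\Big),
\end{equation}
where $v\in V_2$ may depend on the design. We take $v=\hP_{V_2}r_2$ for
Theorem~\ref{thm3}, and $v=0$ for Theorem \ref{thm4}.

\subsection{End of the proof of Theorem \ref{thm3}}
Let $e\in\R^n$ be the residual vector of the least squares fit of $r_2$ in $V_2$. It is
well defined also outside $\Ev$, and depends only on $\mathbf X_2=(X_2^i)_{i\le n}$.
Moreover, $\|e\|_n\le\|r_2\|_n$, and $\langle g,e\rangle_n=0$ for $g\in V_2$. By
\eqref{eq:B}, it suffices to show that $u=\hP_Ve$ satisfies $a^2\Ed\|u\|^2\le D/s$.

Let $(\phi_j)$ be an orthonormal basis of $V_1$, and put
$Q=\sum_j\langle\phi_j,e\rangle_n^2$. By the Cauchy-Schwarz inequality and \eqref{eq:T},
\[
a\|u\|^2\le\|u\|_n^2=\langle u,e\rangle_n=\langle T_1u,e\rangle_n\le\|u\|\sqrt{Q/s}.
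\]
Hence $a^2\|u\|^2\le Q/s$, and it remains to prove $\E Q\le D$.

Given $\mathbf X_2$, the $X_1^i$ are independent, with densities $x\mapsto K_x(X_2^i)$
relative to $\PP^{X_1}$. So $\langle\phi_j,e\rangle_n$ has conditional mean
$\int\phi_j(x)\langle K_x,e\rangle_n\,d\PP^{X_1}(x)$, and conditional variance at most
$n^{-2}\sum_ie_i^2\,\E[\phi_j^2(X_1^i)|X_2^i]$. We sum the squared means by Bessel's
inequality. We sum the variances using $\sum_j\phi_j^2\le\varphi^2d_1$, which follows from
the additional hypothesis as in \eqref{eq:sup}. The result is
\[
\E[Q|\mathbf X_2]\le\int\langle K_x,e\rangle_n^2\,d\PP^{X_1}(x)
+\frac{\varphi^2d_1}{n}\|r_2\|_n^2 .
\]
With $q_x=(I-\Pi_{V_2})K_x$, we have $\langle K_x,e\rangle_n=\langle q_x,e\rangle_n$.
Therefore
\[
\E\langle K_x,e\rangle_n^2\le\E\big[\|q_x\|_n^2\|r_2\|_n^2\big]
\le\|q_x\|^2\Big(\|r_2\|^2+\frac{\|r_2\|_\infty^2}{n}\Big),
\]
where the two terms bound the off-diagonal and the diagonal part of the double sum.
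Integration in $x$ gives $\E Q\le D$.\qed

\subsection{End of the proof of Theorem \ref{thm4}}
Let $u=\Pi_Vr_2$. Since $r_2\perp V_2$, Fubini's theorem gives
\[
\|u\|^2=\langle T_1u,r_2\rangle=\int(T_1u)(x)\,\langle K_x,r_2\rangle\,d\PP^{X_1}(x).
\]
Since also $r_2\in H_2$, we may replace $K_x$ by $(I-\Pi_{V_2})\Pi_{H_2}K_x$ in the
integral. The Cauchy-Schwarz inequality and \eqref{eq:T} then give
$\|u\|^2\le s^{-1/2}\|u\|\,\Psi_\Pi\|r_2\|$. By Lemma \ref{lem:ls}(i),
\[
a^2\,\Ed\|\hP_Vr_2\|^2\le\|u\|^2+\eta\|r_2\|^2
\le\big(\Psi_\Pi^2/s+\eta\big)\|r_2\|^2 .
\]
Insert this into \eqref{eq:B} with $v=0$.\qed

\appendix
\section{Proof of \eqref{eq:tail}}
The bound is known (see \cite[Theorem 1]{CDL}). We include the argument of Ahlswede and
Winter \cite{AW}. It uses the Golden-Thompson inequality \cite{Go,Th}, which states that
$\tr e^{S+Z}\le\tr(e^Se^Z)$ for real symmetric matrices $S$ and $Z$.

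Let $(u_j)$ be an orthonormal basis of $V$ with empirical Gram matrix $G$, and put
$M=\varphi^2d$. The matrices $Z_i=M^{-1}(u_j(X^i)u_k(X^i))_{j,k}$ are independent, have
mean $I/M$ and sum to $G/\eta$. By \eqref{eq:sup}, $0\preceq Z_i\preceq I$. For $t\in\R$,
convexity gives $e^{tZ_i}\preceq I+(e^t-1)Z_i$, and so
$\E e^{tZ_i}\preceq e^{(e^t-1)/M}I$. Splitting off one summand at a time by the
Golden-Thompson inequality, we get
\[
\E\tr e^{tG/\eta}\le d\,e^{(e^t-1)/\eta}.
\]
On $\Ev^c$, the matrix $G$ has an eigenvalue above $1+\delta$ or below $1-\delta$. Take
$x=\delta$ in the first case and $x=-\delta$ in the second, and let $t=\log(1+x)$. In
either case, $\tr e^{tG/\eta}\ge e^{t(1+x)/\eta}$. By Markov's inequality, each case has
probability at most
\[
d\exp\Big(-\frac{(1+x)\log(1+x)-x}{\eta}\Big).
\]
For $|x|<1$, Taylor's formula gives $(1+x)\log(1+x)-x\ge x^2/2-x^3/6\ge x^2/3$, and
\eqref{eq:tail} follows.\qed

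\end{document}
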